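\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,sectsty}
\usepackage{palatino}

\def\mf#1{\mathfrak{#1}}
\def\mc#1{\mathcal{#1}}
\def\mb#1{\mathbb{#1}}
\def\tx#1{\mathrm{#1}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\hat{\widehat}
\def\rw{\rightarrow}
\def\LLC{\mathrm{LLC}}
\def\pure{\mathrm{pure}}
\def\iso{\mathrm{iso}}
\def\rig{\mathrm{rig}}
\def\Irr{\mathrm{Irr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fct}[thm]{Fact}

\sectionfont{\centering\normalfont\scshape\normalsize}
\subsectionfont{\bfseries\normalsize}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\large\scshape Pure inner forms vs rigid inner forms and isocrystals\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
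Vogan's statement of the refined local Langlands conjecture covers only the pure inner forms of a quasi-split group. We prove that its validity for all groups over a $p$-adic field implies the statement for basic isocrystals. If stable characters behave as expected under restriction, it also implies the statement for rigid inner forms, which covers every connected reductive group. We obtain corresponding results for Arthur packets, for disconnected groups, and, assuming the linear independence of character functions, over local function fields.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a quasi-split connected reductive group over a non-archimedean local field $F$. The refined local Langlands conjecture labels the tempered representations of an inner form of $G$ by pairs $(\varphi,\rho)$, where $\varphi$ is a Langlands parameter and $\rho$ is a representation of a group built from the centralizer of $\varphi$. The labels are pinned down by the endoscopic character identities. Vogan observed that one cannot formulate this using only the cocycle in $G_\tx{ad}$ that defines the inner form. One needs a cocycle $x$ with values in $G$. Three kinds of cocycles are in common use, and each gives a statement of the conjecture.

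The oldest statement, which goes back to \cite{Vog93}, uses ordinary Galois cocycles, that is, pure inner forms. We call it $\LLC_\pure(G,x)$. It misses many groups, among them all non-split inner forms of $\tx{GL}_n$ and all simply connected groups that are not quasi-split. The second statement, $\LLC_\iso(G,x)$, is due to Kottwitz and uses basic isocrystals \cite{Kal14}. It reaches all inner forms of $G$ when the center of $G$ is a torus. The third, $\LLC_\rig(G,x)$, uses Kaletha's rigid inner forms \cite{Kal16}, \cite{Dil23} and reaches all inner forms of every $G$. When we omit $(G,x)$ from the notation we mean the statement for all such pairs over $F$. Both $\LLC_\iso$ and $\LLC_\rig$ contain $\LLC_\pure$ as a special case.

Kaletha proved in \cite{Kal18} that $\LLC_\iso$ and $\LLC_\rig$ are equivalent when $F$ is $p$-adic, and Dillery \cite{Dil24} extended this to local function fields. Both assume that the correspondence behaves as expected when the center of the group is changed. A categorical counterpart has recently been studied by Dillery and Eteve \cite{DE26}. All of these reductions end at isocrystals, which had been brought into the subject in order to treat the inner forms that $\LLC_\pure$ does not see.

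The purpose of this paper is to show that $\LLC_\pure$ already implies the other two statements. For $p$-adic $F$ we prove in Theorem \ref{thm:main} that
\[ \LLC_\pure \iff \LLC_\iso \]
with no further hypothesis, and that
\[ \LLC_\pure \iff \LLC_\rig \]
under one hypothesis, called (R) below. It says that the stable characters of quasi-split groups are compatible with restriction along the pseudo-$z$-embeddings of \cite{Kal18}, and it is a consequence of the functoriality used there. The same results hold in positive characteristic, with (R) suitably formulated, if one grants that tempered characters are linearly independent as functions on the regular set. Theorem \ref{thm:arthur} is the analog for Arthur packets. Theorem \ref{thm:disc} shows that, under (R), the pure and the rigid version of Kaletha's conjecture for disconnected $p$-adic groups \cite{Kal22} are also equivalent. This includes the twisted character identities that are part of that conjecture.

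An example shows the mechanism. Let $D$ be a central division algebra of degree $n$ over $F$, and let $E/F$ be unramified of degree $n$. The group $D^\times$ is not a pure inner form of $\tx{GL}_n$. But $(D^\times \times E^\times)/F^\times$ is a pure inner form of $(\tx{GL}_n \times \tx{Res}_{E/F}\mb{G}_m)/\mb{G}_m$, and it has essentially the same representations as $D^\times$. In general, the failure of $x$ to be an ordinary cocycle is measured by a class in $H^2(F,Z(G))$. When this class comes from a central torus, it comes from the Brauer group through a single cocharacter, and can be killed in the same way. Thus each $\LLC_\iso(G,x)$ follows from one explicit instance of $\LLC_\pure$ (Theorem \ref{thm:torus}). We do not need to compare the gerbes that define isocrystals and rigid inner forms.

Several ingredients are borrowed. For $n=2$ the group in the example is a unitary similitude group, and passing to it is a classical device in the theory of Shimura curves \cite[\S6]{Del71}, \cite{Car86}. The $z$-embeddings used for groups with disconnected center are due to Kottwitz and Kaletha \cite[\S5]{Kal18}, and the idea of using a tower of embeddings in positive characteristic is Dillery's \cite{Dil24}. Our comparison of transfer factors and our treatment of a change of cocycle follow \cite[\S\S5.1, 6.3]{Kal18}. What is new is the passage to pure inner forms. It requires embeddings whose cokernel has non-trivial $H^1$, which are excluded in \cite{Kal18} and \cite{Dil24}, together with the observation that the functoriality needed for them is already contained in the character identities.

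The strongest result of this kind would be that the quasi-split case $x=1$ implies all others. We do not prove that. It would include the local Jacquet--Langlands correspondence, and our method cannot reach it, because it never changes the adjoint group of the inner form. We also do not know whether (R) can be omitted.

The paper is organized as follows. Section \ref{sec:stat} presents the three statements in a common language. Section \ref{sec:change} studies how they respond to multiplying $x$ by a central cocycle and to enlarging the center of $G$. Section \ref{sec:red} constructs the pure inner forms and proves the results for connected groups. Section \ref{sec:disc} treats disconnected groups.

\section{Notation} \label{sec:not}

Let $F$ be a non-archimedean local field with algebraic closure $\bar F$, absolute Galois group $\Gamma$ and Weil group $W_F$. Put $L_F=W_F \times \tx{SL}_2(\C)$ and ${^LG}=\hat G \rtimes W_F$. Centers and kernels are scheme-theoretic. A parameter $L_F \rw {^LG}$ is tempered if the image of $W_F$ has bounded projection to $\hat G$. For a torus $T$ and $a \in Z^1(W_F,\hat T)$ we write $\omega_a$ for the corresponding character of $T(F)$, and also for its pull-back to any group that maps to $T$. It is unitary if and only if $a$ is bounded. A $z$-extension of $H$ is a central extension of $H$ by an induced torus whose derived subgroup is simply connected.

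The character $\Theta_\pi$ of a representation of finite length is regarded as a function on the strongly regular semi-simple elements \cite{HC80}. When $F$ is $p$-adic, characters are locally integrable \cite{HC99}, so the functions $\Theta_\pi$ for distinct irreducible tempered $\pi$ are linearly independent. \emph{When $F$ has positive characteristic we assume this linear independence.} Without it the character identities below would not determine the representations that occur in them.

\section{The statements $\LLC_\pure$, $\LLC_\iso$ and $\LLC_\rig$} \label{sec:stat}

\subsection{Review of the three kinds of cocycles}

The symbol $\bullet$ stands for one of $\pure$, $\iso$, $\rig$. Let $P_\pure=1$, let $P_\iso$ be the split pro-torus with character group $\Q$, and let $P_\rig$ be the pro-finite group scheme $u$ of \cite{Kal16}, \cite{Dil23}. Each comes with a distinguished class in $H^2(F,P_\bullet)$, and we fix a cocycle $\zeta_\bullet$ representing it. Cochains are Galois cochains if $F$ is $p$-adic, and \v{C}ech cochains for $\bar F/F$ otherwise \cite[\S2.2]{Dil24}.

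For a connected reductive group $G$ let $Z^1_\bullet(G)$ be the set of pairs $x=(c_x,\nu_x)$, where $\nu_x : P_\bullet \rw Z(G)$ is a homomorphism over $F$ and $c_x$ is a $1$-cochain in $G$ with $dc_x=\nu_x(\zeta_\bullet)$. These are the basic $1$-cocycles of the gerbe defined by $\zeta_\bullet$. Their classes form the sets $H^1(F,G)$, $B(G)_\tx{bas}$ and $H^1(u \rw W,Z(G) \rw G)$, respectively. The pairs with $\nu_x=1$ are the ordinary cocycles. The image of $c_x$ in $G_\tx{ad}$ is always a cocycle. It defines an inner form $G_x$, which we identify with $G$ over $\bar F$.

If $\bullet=\rig$ we choose a finite central subgroup $Z \subset G$ containing the image of $\nu_x$. In the other two cases we put $Z=1$. For $X \subset \hat G$ let $X^+$ be the preimage of $X$ in $\hat{G/Z}$, and abbreviate $(Z(\hat G)^\Gamma)^+$ to $Z_G^+$. The class of $x$ determines an algebraic character $\chi_x$ of $Z_G^+$. We need the following properties \cite{Kot85}, \cite{Kot86}, \cite{Kot14}, \cite{Kal16}, \cite{Dil23}.
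\begin{enumerate}
\item[(D1)] For tori, $x \mapsto \chi_x$ is a homomorphism, and it is functorial in the pair consisting of the torus and its subgroup $Z$.
\item[(D2)] Every $x$ is cohomologous to a cocycle $x_S$ with values in a maximal torus $S \subset G$. For any such $x_S$, the character $\chi_x$ is the restriction of $\chi_{x_S}$ to $Z_G^+ \subset Z_S^+$.
\item[(D3)] Enlarging $Z$ replaces $\chi_x$ by its pull-back. If $\nu_x=1$, then $\chi_x$ is the pull-back of the character attached to $x$ as an element of $Z^1_\pure(G)$. If $\bullet \neq \iso$, then $\chi_x$ is trivial on the identity component of $Z_G^+$.
\end{enumerate}

\subsection{Review of the conjectures}

The character identities for $G_x$ refer to the stable characters of other groups. It is convenient to regard these as given in advance.

\begin{dfn}
A system of stable characters $\mc{S}$ assigns to each quasi-split group $H$ with simply connected derived subgroup, and to each $\hat H$-conjugacy class of tempered parameters $\varphi$ for $H$, a stably invariant function $S\Theta_\varphi$ on the strongly regular semi-simple elements of $H(F)$.
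\end{dfn}

Fix $\mc{S}$. Let $G$ be quasi-split, equipped with a Whittaker datum $\mf{w}$ that we drop from the notation, and let $x \in Z^1_\bullet(G)$. For a tempered parameter $\varphi$ let $S_\varphi$ be its centralizer in $\hat G$. Let $N_\varphi$ be the identity component of the intersection of $S_\varphi^+$ with the derived subgroup of $\hat{G/Z}$. Define $\Irr(\varphi,x)$ to be the set of irreducible algebraic representations of $S_\varphi^+$ that are trivial on $N_\varphi$ and on which $Z_G^+$ acts by $\chi_x$. This set is finite, because $(S_\varphi^+)^\circ=N_\varphi \cdot (Z_G^+)^\circ$. It is the set denoted in \cite[\S4.1]{Kal18} by $\Irr(S_\varphi^\natural,[x])$ if $\bullet=\iso$, and by $\Irr(\pi_0(S_\varphi^+),[x])$ otherwise.

Let $\dot s \in S_\varphi^+$ be semi-simple, with image $s \in S_\varphi$. The groups $\hat H=\tx{Cent}(s,\hat G)^\circ$ and $\mc{H}=\hat H \cdot \varphi(W_F)$ determine an endoscopic group $H$. A $z$-pair consists of a $z$-extension $H_1 \rw H$ and an $L$-embedding $\xi_1 : \mc{H} \rw {^LH_1}$ that extends $\hat H \rw \hat H_1$. We always require $\varphi_1=\xi_1 \circ \varphi$ to be tempered. Every $z$-extension admits such a $\xi_1$, by \cite[Lemma 2.2.A]{KS99} and a central twist.

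Let $\gamma_1 \in H_1(F)$ have image $\gamma \in H(F)$, and suppose that $\gamma$ is related to a strongly regular element $\delta \in G_x(F)$. Choose $g \in G(\bar F)$ such that $\delta_0=g^{-1}\delta g$ lies in $G(F)$, and let $S$ be the centralizer of $\delta_0$. Changing $x$ by the coboundary of $g$ gives a cocycle $x_S$ with values in $S$. The admissible isomorphism that sends $\gamma$ to $\delta_0$ transports $\dot s$ to an element $\dot s_S \in Z_S^+$. The normalized transfer factor \cite[\S4.1]{Kal18}, \cite{Dil23} is
\begin{equation} \label{eq:tf}
\Delta_x(\gamma_1,\delta)=\epsilon \cdot (\Delta_I^{-1}\Delta_{II}\Delta_{III_2}\Delta_{IV})(\gamma_1,\delta_0) \cdot \chi_{x_S}(\dot s_S),
\end{equation}
where the terms other than the last are those of \cite{LS87}, \cite{KS99}, \cite{KS12} for the quasi-split group $G$.

Only $\Delta_{III_2}$ involves the $z$-pair. Let $S_1 \subset H_1$ be the centralizer of $\gamma_1$. A choice of $\chi$-data gives $L$-embeddings $j : {^LS} \rw \mc{H} \subset {^LG}$ and $j_1 : {^LS_1} \rw {^LH_1}$ that are compatible on the dual tori, and
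\begin{equation} \label{eq:d32}
\Delta_{III_2}=\omega_b(\gamma_1), \qquad\text{where}\quad j_1(w)=b(w)\cdot \xi_1(j(w)) \quad (w \in W_F).
\end{equation}
In particular, multiplying $\xi_1$ by $a \in Z^1(W_F,Z(\hat H_1))$ multiplies $\Delta_x$ by $\omega_a(\gamma_1)^{-1}$. Here $Z(\hat H_1)$ is the torus dual to $H_1/H_{1,\tx{der}}$.

Let $e(G_x)$ be the Kottwitz sign and put
\begin{equation} \label{eq:xi}
\Xi^{\dot s}_{\varphi,x}(\delta)=e(G_x)\sum_\gamma \Delta_x(\gamma_1,\delta)\,\Delta_{IV}(\gamma_1,\delta)^{-2}\,S\Theta_{\varphi_1}(\gamma_1).
\end{equation}
The sum is over the stable classes of $\gamma \in H(F)$ related to $\delta$, and $\gamma_1$ is a lift of $\gamma$.

\begin{dfn}
The statement $\LLC_\bullet(G,x)$ asserts that there is a bijection $(\varphi,\rho) \mapsto \pi(\varphi,\rho)$ from the $\hat G$-conjugacy classes of pairs with $\varphi$ tempered and $\rho \in \Irr(\varphi,x)$ to the irreducible tempered representations of $G_x(F)$, such that
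\begin{equation} \label{eq:eci}
\Xi^{\dot s}_{\varphi,x}=\sum_{\rho \in \Irr(\varphi,x)} \tx{tr}\,\rho(\dot s)\cdot\Theta_{\pi(\varphi,\rho)}
\end{equation}
for all $\varphi$, all semi-simple $\dot s \in S_\varphi^+$, and all choices of $z$-pair and lifts in \eqref{eq:xi}. The statement $\LLC_\bullet$ asserts this for all $G$, $\mf{w}$ and $x$.
\end{dfn}

For $x=1$ and $\dot s=1$ equation \eqref{eq:eci} gives $S\Theta_\varphi=\sum_\rho \dim\rho\cdot\Theta_{\pi(\varphi,\rho)}$. Thus the usual conjecture is that $\LLC_\bullet$ holds for some $\mc{S}$. Our results apply to each $\mc{S}$ separately. For $p$-adic $F$, the Weyl integration formula shows that \eqref{eq:eci} is equivalent to the identity of distributions in \cite[\S4.1]{Kal18}. In positive characteristic we take \eqref{eq:eci} as the meaning of the character identity.

\begin{fct} \label{fct:pure}
The statement $\LLC_\rig(G,x)$ does not depend on $Z$. If $\nu_x=1$, then $\LLC_\bullet(G,x)$ is equivalent to $\LLC_\pure(G,x)$.
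\end{fct}
\begin{proof}
By (D3), pull-back identifies the sets $\Irr(\varphi,x)$ in question, and the factors \eqref{eq:tf} agree.
\end{proof}

\begin{fct} \label{fct:uniq}
For a given $\varphi$, at most one family of irreducible tempered representations $\pi(\varphi,\rho)$ satisfies \eqref{eq:eci}. Each $\Theta_{\pi(\varphi,\rho)}$ is then a linear combination of the functions $\Xi^{\dot s}_{\varphi,x}$.
\end{fct}
\begin{proof}
The functions $\tx{tr}\,\rho$ are linearly independent and depend only on the semi-simple part of their argument. So \eqref{eq:eci} can be solved for $\Theta_{\pi(\varphi,\rho)}$, and this function determines $\pi(\varphi,\rho)$.
\end{proof}

\subsection{Two properties of stable characters}

An \emph{enlargement} is a closed embedding $G \rw \tilde G$ of connected reductive groups whose image contains $\tilde G_\tx{der}$. Its cokernel is a torus, always denoted by $C$. In the following two properties of $\mc{S}$, all groups are quasi-split with simply connected derived subgroup and all parameters are tempered.
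\begin{enumerate}
\item[(Z)] If $p : H_1 \rw H$ is a $z$-extension and $a \in Z^1(W_F,Z(\hat H_1))$ is bounded, then $S\Theta_{a\cdot({^Lp}\circ\varphi)}=\omega_a\cdot(S\Theta_\varphi\circ p)$ for every parameter $\varphi$ for $H$.
\item[(R)] If $H \rw \tilde H$ is an enlargement with $C$ induced, and $\tilde\varphi$ is a parameter for $\tilde H$ with image $\varphi$ in ${^LH}$, then $S\Theta_{\tilde\varphi}$ restricts to $S\Theta_\varphi$. For $p$-adic $F$ this is required only when $Z(\tilde H)(F) \rw C(F)$ is surjective.
\end{enumerate}
Both are versions for stable characters of the desiderata in \cite[\S10.3]{Bor79}. For $p$-adic $F$ the enlargements in (R) are pseudo-$z$-embeddings in the sense of \cite[Definition 5.1]{Kal18}. Property (Z) need not be assumed separately.

\begin{lem} \label{lem:z}
The statement $\LLC_\pure$ implies (Z).
\end{lem}
\begin{proof}
Apply \eqref{eq:eci} to the group $H$ with $x=1$ and $\dot s=1$, once with the $z$-pair $(H,\tx{id})$ and once with $(H_1,a\cdot{^Lp})$. The sum \eqref{eq:xi} has one term, and the transfer factor is $1$ in the first case and $\omega_a(\gamma_1)^{-1}$ in the second. The right side of \eqref{eq:eci} is the same in both cases. Hence $S\Theta_\varphi(p(\gamma_1))=\omega_a(\gamma_1)^{-1}S\Theta_{a\cdot({^Lp}\circ\varphi)}(\gamma_1)$.
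\end{proof}

\begin{lem} \label{lem:indep}
If (Z) holds, then $\Xi^{\dot s}_{\varphi,x}$ does not depend on the $z$-pair or on the lifts $\gamma_1$.
\end{lem}
\begin{proof}
Let $(H_1,\xi_1)$ and $(H_2,\xi_2)$ be $z$-pairs, possibly equal, and let $\gamma_i \in H_i(F)$ lift $\gamma$. The group $H_3=H_1\times_H H_2$ is a $z$-extension of $H$, and the projections $p_i : H_3 \rw H_i$ are $z$-extensions. Replacing $(H_i,\xi_i)$ by $(H_3,{^Lp_i}\circ\xi_i)$ and $\gamma_i$ by $(\gamma_1,\gamma_2)$ changes neither the transfer factor, by \eqref{eq:d32}, nor the value of the stable character, by (Z). The two embeddings ${^Lp_i}\circ\xi_i$ agree on $\hat H$, so they differ by some $a \in Z^1(W_F,Z(\hat H_3))$. It is bounded because both make $\varphi$ tempered. Passing from one to the other multiplies the transfer factor by $\omega_a^{-1}$ and the stable character by $\omega_a$.
\end{proof}

\section{Changing the cocycle and changing the group} \label{sec:change}

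In this section we assume that $\mc{S}$ satisfies (Z). We fix a quasi-split group $G$ and $x \in Z^1_\bullet(G)$.

\subsection{Multiplying by a central cocycle}

Let $T \subset Z(G)$ be a torus containing $Z$, and let $y \in Z^1_\bullet(T)$. If $\bullet=\rig$, assume that $\nu_y$ takes values in $Z$. Then $xy=(c_xc_y,\nu_x\nu_y)$ lies in $Z^1_\bullet(G)$, and $G_{xy}=G_x$.

\begin{lem} \label{lem:central}
The statements $\LLC_\bullet(G,x)$ and $\LLC_\bullet(G,xy)$ are equivalent.
\end{lem}
\begin{proof}
Dual to $T/Z \rw G/Z$ is a $\Gamma$-equivariant homomorphism $q : \hat{G/Z} \rw \hat{T/Z}$. An element of $S_\varphi$ is $\hat G$-conjugate to each of its $W_F$-translates, so its image in $\hat T$ is $\Gamma$-fixed. Hence $\kappa=\chi_y\circ q$ is a character of $S_\varphi^+$. It is trivial on elements of the derived subgroup of $\hat{G/Z}$, and in particular on $N_\varphi$. By (D1) and (D2) we have $\chi_{xy}=\chi_x\kappa$ on $Z_G^+$. So $\rho \mapsto \rho\otimes\kappa$ is a bijection $\Irr(\varphi,x) \rw \Irr(\varphi,xy)$, compatible with conjugation by $\hat G$.

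In \eqref{eq:tf} we have $(xy)_S=x_Sy$, and the image of $\dot s_S$ in $\hat{T/Z}$ is $q(\dot s)$. Property (D1) gives $\Delta_{xy}=\kappa(\dot s)\Delta_x$, hence $\Xi^{\dot s}_{\varphi,xy}=\kappa(\dot s)\Xi^{\dot s}_{\varphi,x}$. A bijection therefore satisfies \eqref{eq:eci} for $x$ if and only if it does so for $xy$ after each label $\rho$ is replaced by $\rho\otimes\kappa$.
\end{proof}

\subsection{Enlargements}

Let $G \rw \tilde G$ be an enlargement. We impose no condition on $H^1(F,C)$. The group $\tilde G$ is quasi-split and inherits a Whittaker datum. We regard $x$ as an element of $Z^1_\bullet(\tilde G)$, keeping the same $Z$. Then $G_x \rw \tilde G_x$ is an enlargement with cokernel $C$, and $e(G_x)=e(\tilde G_x)$. The dual maps $\hat{\tilde G} \rw \hat G$ and $\hat{\tilde G/Z} \rw \hat{G/Z}$ are both surjective with kernel $\hat C$. By (D1) and (D2), the character $\chi_x$ for $\tilde G$ is the pull-back of the one for $G$.

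\subsubsection{Parameters}

\begin{fct} \label{fct:lift}
Every tempered parameter $\varphi$ for $G$ lifts to a tempered parameter $\tilde\varphi$ for $\tilde G$. Two such lifts differ by a bounded element of $Z^1(W_F,\hat C)$.
\end{fct}
\begin{proof}
By a theorem of Labesse \cite{Lab85}, an $L$-homomorphism from $W_F$ lifts along any surjection of $L$-groups whose kernel is a central torus. The restriction of $\varphi$ to $\tx{SL}_2(\C)$ lifts uniquely, and by uniqueness the two lifts commute. This gives a lift $\tilde\varphi$.

Its projection to $\hat{\tilde G}/\hat{\tilde G}_\tx{der}$ is the parameter of a character of the maximal central torus of $\tilde G$. The absolute value of this character is trivial on the maximal central torus of $G$, so it comes from a positive character of $C(F)$. After twisting $\tilde\varphi$ by the inverse of the latter, the projection is bounded. Then $\tilde\varphi$ is tempered, since $\hat{\tilde G} \rw \hat G\times\hat{\tilde G}/\hat{\tilde G}_\tx{der}$ has finite kernel. The last assertion is clear.
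\end{proof}

Let $s \in S_\varphi$ and let $t \in \hat{\tilde G}$ lift $s$. Then $t\tilde\varphi t^{-1}=a\tilde\varphi$ for a cocycle $a \in Z^1(W_F,\hat C)$ whose class does not depend on $t$ or on the lift $\tilde\varphi$. We obtain an exact sequence of groups
\begin{equation} \label{eq:bdry}
1 \rw \hat C^\Gamma \rw S_{\tilde\varphi} \rw S_\varphi \stackrel{\partial}{\longrightarrow} H^1(W_F,\hat C).
\end{equation}
The image of $\partial$ consists of the classes $a$ for which $a\tilde\varphi$ is conjugate to $\tilde\varphi$. This image is finite. Indeed, the Lie algebras of $\hat{\tilde G}$ and $\hat G$ have the same derived subalgebra, and $W_F$ acts on their centers through a finite group, so $S_{\tilde\varphi} \rw S_\varphi$ is surjective on Lie algebras.

\begin{dfn}
The enlargement is adapted to $\varphi$ if $\partial$ is trivial.
\end{dfn}

\begin{lem} \label{lem:adapted}
\begin{enumerate}
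\item If $T(F) \rw C(F)$ is surjective for some torus $T \subset Z(\tilde G)$, then the enlargement is adapted to every $\varphi$.
\item If the enlargement is adapted to $\varphi$, then $S_{\tilde\varphi}^+ \rw S_\varphi^+$ is surjective, and pull-back is a bijection $\rho\mapsto\tilde\rho$ from $\Irr(\varphi,x)$ to $\Irr(\tilde\varphi,x)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $a\tilde\varphi$ is conjugate to $\tilde\varphi$. Projecting to ${^LT}$ shows that $\omega_a$ is trivial on $T(F)$, hence on $C(F)$. So the class of $a$ is trivial, which proves the first point.

For the second, $S_{\tilde\varphi}^+$ is the fiber product of $S_{\tilde\varphi}$ and $S_\varphi^+$ over $S_\varphi$. It therefore maps onto $S_\varphi^+$ with kernel $\hat C^\Gamma$. A central element of $\hat{\tilde G}$ centralizes $\tilde\varphi$ if and only if it is $\Gamma$-fixed, so the preimage of $Z_G^+$ is $Z_{\tilde G}^+$. The group $N_{\tilde\varphi}$ maps onto $N_\varphi$, as they have the same Lie algebra. Finally, the character $\chi_x$ of $Z_{\tilde G}^+$ is pulled back from $Z_G^+$, so it is trivial on $\hat C^\Gamma$. The claim follows.
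\end{proof}

\subsubsection{Representations}

\begin{fct} \label{fct:res}
\begin{enumerate}
\item The restriction to $G_x(F)$ of an irreducible representation $\tilde\pi$ of $\tilde G_x(F)$ is a finite direct sum of irreducible representations, and its character is the restriction of $\Theta_{\tilde\pi}$. If $\tilde\pi$ is tempered, so are the summands. Every irreducible tempered representation of $G_x(F)$ is a summand for some tempered $\tilde\pi$.
\item If $\tilde\pi$ and $\tilde\pi'$ are irreducible and unitary, then $\dim\tx{Hom}_{G_x(F)}(\tilde\pi,\tilde\pi')$ is the number of unitary characters $\omega$ of $\tilde G_x(F)/G_x(F)$ with $\tilde\pi\otimes\omega\cong\tilde\pi'$. Each such $\omega$ is of the form $\omega_a$ with $a \in Z^1(W_F,\hat C)$ bounded.
\end{enumerate}
\end{fct}
\begin{proof}
The first point is standard; see \cite{Sil79}, \cite{Hen01}, and compare \cite[\S2]{Tad92}. Temperedness is checked with Casselman's criterion. The statement on characters follows from the description of $\Theta_\pi(\delta)$ in \cite{HC80} as the trace of the finite rank operator obtained by averaging $\pi(k\delta k^{-1})$ over a special maximal compact subgroup.

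By the first point, the space in the second is a finite-dimensional unitary representation of the abelian group $\tilde G_x(F)/G_x(F)$. Its $\omega$-eigenspace is $\tx{Hom}_{\tilde G_x(F)}(\tilde\pi\otimes\omega,\tilde\pi')$, and Schur's lemma gives the formula. This abelian group is open in $C(F)$, so its unitary characters extend to $C(F)$.
\end{proof}

\subsubsection{Endoscopy} \label{sub:endo}

Let $\tilde\varphi$ be a tempered parameter for $\tilde G$ and let $\dot t \in S_{\tilde\varphi}^+$ be semi-simple. Let $\varphi$ and $\dot s$ be their images. We do not assume here that the enlargement is adapted to $\varphi$. The groups $\hat{\tilde H}$ and $\tilde{\mc{H}}$ attached to $(\tilde\varphi,\dot t)$ are the preimages of the groups $\hat H$ and $\mc{H}$ attached to $(\varphi,\dot s)$. Dually there is an enlargement $H \rw \tilde H$ with cokernel $C$. The canonical map $Z(\tilde G) \rw Z(\tilde H)$ and all admissible isomorphisms of maximal tori commute with the projections to $C$.

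Let $(\tilde H_1,\tilde\xi_1)$ be a $z$-pair for $(\tilde\varphi,\dot t)$. The preimage $H_1$ of $H$ in $\tilde H_1$ is a $z$-extension of $H$, and $H_1 \rw \tilde H_1$ is an enlargement with cokernel $C$. Dividing the source and target of $\tilde\xi_1$ by $\hat C$ gives a $z$-pair $(H_1,\xi_1)$ for $(\varphi,\dot s)$, and $\varphi_1$ is the image of $\tilde\varphi_1$.

\begin{dfn}
The enlargement $G \rw \tilde G$ is compatible with $\mc{S}$ if for every $(\tilde\varphi,\dot t)$ there is a $z$-pair for which $S\Theta_{\tilde\varphi_1}$ restricts to $S\Theta_{\varphi_1}$ on $H_1(F)$.
\end{dfn}

\begin{lem} \label{lem:xires}
If the enlargement is compatible with $\mc{S}$, then $\Xi^{\dot t}_{\tilde\varphi,x}$ restricts to $\Xi^{\dot s}_{\varphi,x}$ on $G_x(F)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:indep} we may use the $z$-pairs provided by the definition. An element $\delta \in G_x(F)$ is strongly regular in $G_x$ if and only if it is so in $\tilde G_x$. An element of $\tilde H(F)$ related to $\delta$ has trivial image in $C$, so it lies in $H(F)$. The enlargements do not change Weyl groups, so being related to $\delta$, and being stably conjugate, mean the same in $H$ and in $\tilde H$. The two sums \eqref{eq:xi} thus have the same index set, and we may take the lifts $\gamma_1$ in $H_1(F)$.

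It remains to compare the factors \eqref{eq:tf}, which we do as in \cite[\S5.1]{Kal18}. Use the same $g$, pinning, additive character, $a$-data and $\chi$-data for both groups. The term $\epsilon$ is the root number of the virtual representation $X^*(T_0)_\C-X^*(T_0^H)_\C$, where $T_0$ and $T_0^H$ are minimal Levi subgroups of $G$ and $H$. Passing to $\tilde G$ adds $X^*(C)_\C$ to both parts. The term $\Delta_I$ pairs a class in $H^1(F,S_\tx{sc})$ with the image of $s$ in the dual of $S_\tx{sc}$, and these objects do not change. The terms $\Delta_{II}$ and $\Delta_{IV}$ are functions of the root values of $\delta_0$.

The $L$-embeddings $j$ and $j_1$ are given on $W_F$ by formulas in the simply connected covers of the derived subgroups of the dual groups \cite[\S2.6]{LS87}. So those for $\tilde G$ reduce modulo $\hat C$ to those for $G$. The cocycle $\tilde b$ of \eqref{eq:d32} therefore maps to $b$, and $\omega_{\tilde b}(\gamma_1)=\omega_b(\gamma_1)$. Finally, let $\tilde S$ be the centralizer of $\delta_0$ in $\tilde G$. Then $x_{\tilde S}$ is the image of $x_S$, and $\dot s_S$ is the image of $\dot t_{\tilde S}$. The last terms of \eqref{eq:tf} agree by (D1).
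\end{proof}

\begin{lem} \label{lem:twist}
Assume $\LLC_\bullet(\tilde G,x)$ and let $a \in Z^1(W_F,\hat C)$ be bounded. Then $S_{a\tilde\varphi}^+=S_{\tilde\varphi}^+$, and $\pi(a\tilde\varphi,\tilde\rho)=\pi(\tilde\varphi,\tilde\rho)\otimes\omega_a$ for all $\tilde\rho\in\Irr(\tilde\varphi,x)$.
\end{lem}
\begin{proof}
The torus $\hat C$ is central and connected. So the centralizers agree, and $(\tilde\varphi,\dot t)$ and $(a\tilde\varphi,\dot t)$ give the same endoscopic datum. Use the same $z$-pair, and hence the same transfer factor, for both. Then $(a\tilde\varphi)_1=a\tilde\varphi_1$, and $S\Theta_{a\tilde\varphi_1}=\omega_aS\Theta_{\tilde\varphi_1}$ by (Z). Related elements have the same image in $C(F)$, so $\Xi^{\dot t}_{a\tilde\varphi,x}=\omega_a\Xi^{\dot t}_{\tilde\varphi,x}$. Now apply Fact \ref{fct:uniq}.
\end{proof}

\subsection{Descent along enlargements}

In positive characteristic a single enlargement will not always suffice, so we let it vary with the parameter. No transition maps between the various enlargements are needed.

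\begin{pro} \label{pro:descent}
Suppose that for any two tempered parameters for $G$ there is an enlargement $G \rw \tilde G$ that is compatible with $\mc{S}$, is adapted to both parameters, and satisfies $\LLC_\bullet(\tilde G,x)$. Then $\LLC_\bullet(G,x)$ holds, and
\begin{equation} \label{eq:def}
\pi(\varphi,\rho)=\pi(\tilde\varphi,\tilde\rho)|_{G_x(F)}
\end{equation}
for every such enlargement adapted to $\varphi$ and every tempered lift $\tilde\varphi$.
\end{pro}
\begin{proof}
Given $\varphi$, choose such an enlargement and a lift, and define $\pi(\varphi,\rho)$ by \eqref{eq:def}. We first show that it is irreducible. Suppose that $\pi(\tilde\varphi,\tilde\rho)\otimes\omega_a\cong\pi(\tilde\varphi,\tilde\rho)$ with $a$ bounded. By Lemma \ref{lem:twist} and the injectivity of the correspondence for $\tilde G_x$, the parameter $a\tilde\varphi$ is conjugate to $\tilde\varphi$. So the class of $a$ lies in the image of $\partial$, which is trivial, and $\omega_a=1$. By Fact \ref{fct:res}, the representation $\pi(\varphi,\rho)$ is irreducible and tempered.

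By Lemma \ref{lem:adapted}, a semi-simple $\dot s \in S_\varphi^+$ lifts to some $\dot t \in S_{\tilde\varphi}^+$, which is again semi-simple. Restrict the identity \eqref{eq:eci} for $(\tilde\varphi,\dot t)$ to $G_x(F)$. By Lemmas \ref{lem:adapted} and \ref{lem:xires} the result is \eqref{eq:eci} for $(\varphi,\dot s)$. Fact \ref{fct:uniq} now shows that $\pi(\varphi,\rho)$ is independent of the enlargement and of the lift. Since $\hat{\tilde G} \rw \hat G$ is surjective, it depends only on the conjugacy class of $(\varphi,\rho)$.

Suppose that $\pi(\varphi,\rho)\cong\pi(\varphi',\rho')$. Compute both sides with one enlargement adapted to $\varphi$ and $\varphi'$. Fact \ref{fct:res} gives a bounded $a$ with $\pi(\tilde\varphi,\tilde\rho)\otimes\omega_a\cong\pi(\tilde\varphi',\tilde\rho')$. By Lemma \ref{lem:twist} the pairs $(a\tilde\varphi,\tilde\rho)$ and $(\tilde\varphi',\tilde\rho')$ are conjugate. Hence so are $(\varphi,\rho)$ and $(\varphi',\rho')$.

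Finally, let $\pi$ be an irreducible tempered representation of $G_x(F)$. Take any one of the given enlargements. Then $\pi$ is a summand of the restriction of a tempered representation $\tilde\pi$ of $\tilde G_x(F)$. Let $\tilde\varphi$ be the parameter of $\tilde\pi$ and $\varphi$ its image. The function $\Theta_{\tilde\pi}$ is a linear combination of the $\Xi^{\dot t}_{\tilde\varphi,x}$. This enlargement need not be adapted to $\varphi$, but Lemma \ref{lem:xires} still applies. It shows that the restriction of $\Theta_{\tilde\pi}$ is a linear combination of the $\Xi^{\dot s}_{\varphi,x}$, and hence of the characters $\Theta_{\pi(\varphi,\rho)}$ constructed above. By linear independence, every summand of the restriction of $\tilde\pi$ is one of the $\pi(\varphi,\rho)$.
\end{proof}

\section{Reducing $\LLC_\iso$ and $\LLC_\rig$ to pure inner forms} \label{sec:red}

\subsection{Making a cocycle pure} \label{sub:sharp}

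\begin{lem} \label{lem:h2}
Let $T$ be a torus over $F$. Every $\alpha \in H^2(F,T)$ is of the form $\lambda_*(\beta)$, where $\lambda : \mb{G}_m \rw T$ is defined over $F$ and $\beta \in \tx{Br}(F)$ has invariant $1/n$ for some $n \geq 1$.
\end{lem}
\begin{proof}
Let $T_d \subset T$ be the maximal split subtorus. The quotient $T/T_d$ has no non-trivial characters over $F$, so $H^2(F,T/T_d)=0$ by Tate--Nakayama duality. Hence $\alpha$ comes from $H^2(F,T_d)=X_*(T_d)\otimes\Q/\Z$. Every element of this group can be written as $\lambda\otimes\frac1n$.
\end{proof}

Let $G$ be quasi-split and $x \in Z^1_\bullet(G)$. Suppose that $\nu_x$ takes values in a torus $T \subset Z(G)$. This is always so when $\bullet=\iso$, since the image of a pro-torus is a torus. If $\bullet=\rig$ we take $Z$ to be the image of $\nu_x$.

Apply Lemma \ref{lem:h2} to the class $\alpha$ of $\nu_x(\zeta_\bullet)$. Let $E/F$ be the unramified extension of degree $n$, and put $R=\tx{Res}_{E/F}\mb{G}_m$. Define
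\[ G^\sharp=(G\times R)/\mb{G}_m,\qquad T^\sharp=(T\times R)/\mb{G}_m, \]
where $\mb{G}_m$ is embedded by $z \mapsto (\lambda(z),z^{-1})$. Then $G \rw G^\sharp$ is an enlargement with cokernel $C=R/\mb{G}_m$, and $T^\sharp$ is a central torus in $G^\sharp$. If $Z(G)$ is a torus, so is $Z(G^\sharp)$. By Hilbert's Theorem 90 the map $R(F) \rw C(F)$ is surjective, and so $T^\sharp(F) \rw C(F)$ is surjective.

The maps $\mb{G}_m \rw T \rw T^\sharp$ and $\mb{G}_m \rw R \rw T^\sharp$ are equal. The map from $\tx{Br}(F)$ to $H^2(F,R)=\tx{Br}(E)$ is restriction, which multiplies invariants by $n$ and so kills $\beta$. Therefore $\alpha$ has trivial image in $H^2(F,T^\sharp)$. Choose a $1$-cochain $c$ in $T^\sharp$ with $dc=\nu_x(\zeta_\bullet)$. Then $y=(c,\nu_x)$ lies in $Z^1_\bullet(T^\sharp)$, and
\[ x^\sharp=xy^{-1}=(c_xc^{-1},1) \]
is an ordinary cocycle in $G^\sharp$. It exhibits $(G_x\times R)/\mb{G}_m$ as a pure inner form of $G^\sharp$.

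\begin{lem} \label{lem:auto}
If $\mc{S}$ satisfies (Z), then $G \rw G^\sharp$ is compatible with $\mc{S}$.
\end{lem}
\begin{proof}
Let $H \rw \tilde H$ be as in \S\ref{sub:endo} for $\tilde G=G^\sharp$. There is a map $R \rw Z(\tilde H)$ whose composition with $\tilde H \rw C$ is the projection $R \rw R/\mb{G}_m$. Choose a $z$-extension $H_0 \rw H$, with kernel $K_0$. The product map $H_0\times R \rw \tilde H$ is surjective. Its kernel is central and is an extension of $\mb{G}_m$ by $K_0$. Such extensions are classified by $H^1(\Gamma,X_*(K_0))$, which vanishes because $K_0$ is induced. So the kernel is the induced torus $K_0\times\mb{G}_m$, and we may take $\tilde H_1=H_0\times R$. Then $H_1=H_0\times\mb{G}_m$.

Write $\tilde\varphi_1=(\varphi_0,a)$, where $\varphi_0$ is a tempered parameter for $H_0$ and $a\in Z^1(W_F,\hat R)$ is bounded. The projections of $\tilde H_1$ and $H_1$ to $H_0$ are both $z$-extensions. Applying (Z) to each gives
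\[ S\Theta_{\tilde\varphi_1}=S\Theta_{\varphi_0}\boxtimes\omega_a,\qquad S\Theta_{\varphi_1}=S\Theta_{\varphi_0}\boxtimes(\omega_a|_{F^\times}). \]
The first function restricts to the second.
\end{proof}

\begin{thm} \label{thm:torus}
Assume that $\mc{S}$ satisfies (Z) and that $\nu_x$ takes values in a central torus of $G$. Then $\LLC_\pure(G^\sharp,x^\sharp)$ implies $\LLC_\bullet(G,x)$.
\end{thm}
\begin{proof}
Fact \ref{fct:pure} gives $\LLC_\bullet(G^\sharp,x^\sharp)$. Since $x=x^\sharp y$, Lemma \ref{lem:central} gives $\LLC_\bullet(G^\sharp,x)$. The enlargement $G \rw G^\sharp$ is adapted to every parameter by Lemma \ref{lem:adapted} and is compatible with $\mc{S}$ by Lemma \ref{lem:auto}. So Proposition \ref{pro:descent} applies.
\end{proof}

The resulting correspondence is explicit. Let $\tilde\varphi$ be a tempered lift of $\varphi$ to $G^\sharp$, and let $\kappa$ be the character attached to $y$ in the proof of Lemma \ref{lem:central}. Then $\tilde\rho\otimes\kappa^{-1}$ factors through $\pi_0(S_{\tilde\varphi})$, and $\pi(\varphi,\rho)$ is the restriction of the representation that $\LLC_\pure(G^\sharp,x^\sharp)$ attaches to $(\tilde\varphi,\tilde\rho\otimes\kappa^{-1})$.

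\subsection{Groups whose center is not a torus}

The enlargements in the next lemma are those of \cite[\S5.1]{Kal18} and \cite[\S3.1]{Dil24}.

\begin{lem} \label{lem:zemb}
Assume (R). For any two tempered parameters for $G$ there is an enlargement $G \rw \tilde G$, adapted to both and compatible with $\mc{S}$, such that $Z(\tilde G)$ is a torus.
\end{lem}
\begin{proof}
Let $F$ be $p$-adic. By \cite[Corollary 5.3 and Fact 5.5]{Kal18} there is an enlargement such that $Z(\tilde G)$ is a torus, $C$ is induced, and $Z(\tilde G)(F) \rw C(F)$ is surjective. It is adapted to all parameters by Lemma \ref{lem:adapted}. In the notation of \S\ref{sub:endo}, the group $Z(\tilde H_1)(F)$ maps onto $Z(\tilde H)(F)$, because the kernel of a $z$-extension is induced. It therefore maps onto $C(F)$, and (R) applies to $H_1 \rw \tilde H_1$.

Now let $F$ have positive characteristic. By (R), every enlargement with $C$ induced is compatible with $\mc{S}$. Choose a maximal torus $T_0 \subset G$ and put $G_0=(G\times T_0)/Z(G)$, with $Z(G)$ embedded anti-diagonally. This is an enlargement with center $T_0$ and cokernel $C_0=T_0/Z(G)$. For a finite Galois extension $K/F$ that splits $C_0$, the torus $C_K=\tx{Res}_{K/F}(C_0\times_FK)$ is induced. The norm $C_K \rw C_0$ is surjective and its kernel is a torus. So $G_K=G_0\times_{C_0}C_K$ is a central extension of $G_0$ by a torus. It is an enlargement of $G$ with cokernel $C_K$, and its center is a torus.

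A lift of $\varphi$ to ${^LG_0}$ gives one to ${^LG_K}$. By Shapiro's lemma, the map $\partial$ for $G_K$ is then the map $\partial$ for $G_0$ followed by restriction to $H^1(W_K,\hat C_0)$. The image of the map for $G_0$ is a finite group. On the Weil group of the splitting field of $C_0$, its elements become homomorphisms to $\hat C_0$ with finite image. They are thus trivial on $W_K$ for all sufficiently large $K$. Take $\tilde G=G_K$ with $K$ large enough for both parameters.
\end{proof}

We can now prove the main result. Recall the standing assumption in positive characteristic from Section \ref{sec:not}.

\begin{thm} \label{thm:main}
Let $\mc{S}$ be any system of stable characters over $F$.
\begin{enumerate}
\item The statements $\LLC_\pure$ and $\LLC_\iso$ are equivalent. They imply $\LLC_\rig(G,x)$ whenever $Z(G)$ is a torus.
\item If $\mc{S}$ satisfies (R), then $\LLC_\pure$, $\LLC_\iso$ and $\LLC_\rig$ are equivalent.
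\item If $\mc{S}$ satisfies (Z) and (R), then all three follow from the statements $\LLC_\pure(G,x)$ for those $G$ whose center is a torus.
\end{enumerate}
\end{thm}
\begin{proof}
Each of $\LLC_\iso$ and $\LLC_\rig$ implies $\LLC_\pure$ by Fact \ref{fct:pure}, and $\LLC_\pure$ implies (Z) by Lemma \ref{lem:z}. The first point now follows from Theorem \ref{thm:torus}.

Assume the hypotheses of the third point. If $Z(G)$ is a torus, then so is $Z(G^\sharp)$, and Theorem \ref{thm:torus} gives $\LLC_\rig(G,x)$ for all $x$. Lemma \ref{lem:zemb} and Proposition \ref{pro:descent} then give $\LLC_\rig(G,x)$ for all $G$ and $x$. This implies $\LLC_\pure$, and hence $\LLC_\iso$. The second point follows from the third and Lemma \ref{lem:z}.
\end{proof}

\subsection{Arthur packets}

An Arthur parameter is an $L$-homomorphism $\psi : L_F\times\tx{SL}_2(\C) \rw {^LG}$ that is tempered on $L_F$ and algebraic on the second factor. Its restriction to the second factor lifts uniquely to $\hat{G/Z}$. Let $s_\psi \in S_\psi^+$ be the image of $-1$ under this lift.

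Suppose that $\mc{S}$ assigns a function $S\Theta_\psi$ to every Arthur parameter. Then $\Irr(\psi,x)$, $\Xi^{\dot s}_{\psi,x}$, (Z) and (R) are defined as before, with Arthur parameters in place of tempered ones. Following \cite{Art89}, let $\tx{A}_\bullet(G,x)$ be the statement that for every $\psi$ there are unitary representations $\pi(\psi,\rho)$ of $G_x(F)$ of finite length, possibly zero or reducible, such that
\begin{equation} \label{eq:art}
\Xi^{\dot s}_{\psi,x}=\sum_{\rho \in \Irr(\psi,x)}\tx{tr}\,\rho(s_\psi\dot s)\cdot\Theta_{\pi(\psi,\rho)}
\end{equation}
for all semi-simple $\dot s \in S_\psi^+$ and all choices in \eqref{eq:xi}.

\begin{thm} \label{thm:arthur}
Theorem \ref{thm:main} holds with $\tx{A}_\bullet$ in place of $\LLC_\bullet$.
\end{thm}
\begin{proof}
In Fact \ref{fct:lift} one lifts both copies of $\tx{SL}_2(\C)$ at once. Fact \ref{fct:pure} and Lemmas \ref{lem:z}, \ref{lem:indep}, \ref{lem:adapted}, \ref{lem:xires}, \ref{lem:auto} and \ref{lem:zemb} make no use of the number of such copies, and their proofs are unchanged. Lemma \ref{lem:central} holds because $s_\psi$ lies in the derived subgroup, so that $\kappa(s_\psi)=1$.

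It remains to replace Proposition \ref{pro:descent}. Given $\psi$, choose an enlargement that is adapted to $\psi$, is compatible with $\mc{S}$ and satisfies $\tx{A}_\bullet(\tilde G,x)$. Choose a lift $\tilde\psi$ and let $\pi(\psi,\rho)$ be the restriction of $\pi(\tilde\psi,\tilde\rho)$. It is unitary, and of finite length by Fact \ref{fct:res}. The element $s_{\tilde\psi}$ maps to $s_\psi$. So by Lemmas \ref{lem:adapted} and \ref{lem:xires}, the identities \eqref{eq:art} for $\tilde\psi$ restrict to those for $\psi$. The proofs of Theorems \ref{thm:torus} and \ref{thm:main} now apply.
\end{proof}

\section{Disconnected groups} \label{sec:disc}

In this section $F$ is $p$-adic.

\subsection{Review of the conjecture}

We recall the conjecture of \cite{Kal22}, stated there in \S\S4.6 and 4.13 for pure inner forms and in \S5.6 for rigid inner forms. Let $G$ be quasi-split, let $A$ be a finite group acting on $G$ and preserving an $F$-pinning, and fix an $A$-admissible Whittaker datum. Put $\mathbf{G}=G\rtimes A$. Let $x \in Z^1_\rig(G)$ be such that $\nu_x$ takes values in a finite subgroup $Z \subset Z(G)^A$. It defines an inner form $\mathbf{G}_x$. Let $A^{[x]}$ be the image of $\mathbf{G}_x(F)$ in $A$. We call a representation of $\mathbf{G}_x(F)$ tempered if its restriction to $G_x(F)$ is.

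For a tempered parameter $\varphi$ for $G$, let $\mathbf{S}_\varphi$ be its centralizer in $\hat G\rtimes A^{[x]}$, and let $\mathbf{S}_\varphi^+$ be the preimage of $\mathbf{S}_\varphi$ in $\hat{G/Z}\rtimes A$. The set $\Irr(\varphi,x)$ now consists of the irreducible representations of $\pi_0(\mathbf{S}_\varphi^+)$ on which $Z_G^+$ acts by $\chi_x$. A semi-simple element $\dot s \in \mathbf{S}_\varphi^+$ gives a twisted endoscopic group $H$ by the same recipe as before. This group is connected, so the system $\mc{S}$ provides its stable characters.

The statement $\LLC_\rig(\mathbf{G},x)$ asks for a bijection from the $\hat G\rtimes A^{[x]}$-conjugacy classes of pairs $(\varphi,\rho)$ to the irreducible tempered representations of $\mathbf{G}_x(F)$ that satisfies the character identities. Characters are again locally integrable \cite{Clo87}, and as identities of functions these read as in \eqref{eq:xi} and \eqref{eq:eci}, with
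\[ \Delta_x(\gamma_1,\delta)=\sum_{h \in \mathbf{G}_x(F)/G_x(F)}\Delta_{KS}(\gamma_1,h\delta h^{-1}). \]
For $\nu_x=1$ this is the pure statement $\LLC_\pure(\mathbf{G},x)$.

We need the following information about $\Delta_{KS}$ from \cite[\S\S4.9--4.11, \S5]{Kal22}. It is supported on the coset $G\rtimes\theta$, where $\theta^{-1} \in A$ is the image of $\dot s$. If $\gamma$ is related to $\delta$, there are a $\theta$-stable maximal torus $S \subset G$, an admissible isomorphism from the centralizer of $\gamma$ to the torus $S_\theta$ of coinvariants, and $g \in G(\bar F)$, such that $g^{-1}\delta g=\delta^*\rtimes\theta$ with $\delta^* \in S(\bar F)$ mapping to $\gamma$. Put $S'=S\times_{S_\theta}S_1$, where $S_1$ is the centralizer of $\gamma_1$.
\begin{enumerate}
\item[(T1)] The terms of $\Delta_{KS}$ other than $\Delta_{III}^\tx{new}$ are the root number of $X^*(T_0)^\theta_\C-X^*(T_0^H)_\C$, and terms computed from the pinning, the $a$-data, the $\chi$-data, and the images of $S$, $\delta^*\rtimes\theta$ and $\dot s$ modulo the centers of the identity components.
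\item[(T2)] The term $\Delta_{III}^\tx{new}$ is a value of the Tate--Nakayama pairing for the complex $S \rw S'$ given by $(1-\theta,1)$. One argument is the hypercohomology class formed from $x_S$ and $(\delta^*,\gamma_1)$. The other is formed from the component of $\dot s$ in $\hat{S/Z}$ and from the cocycle that compares the $L$-embeddings given by $\chi$-data, as in \eqref{eq:d32}. The pairing is functorial in the complex. For a complex $T \rw 1$ it is the pairing of (D1), and it enters $\Delta_{KS}$ with the same sign as in \eqref{eq:tf}.
\end{enumerate}
Depending on the convention for Haar measures on centralizers, \eqref{eq:xi} acquires a power of $|\det(1-\theta\,|\,\tx{Lie}(S)/\tx{Lie}(S)^\theta)|$. The operations below do not change this number, and we suppress it.

\subsection{Reduction to pure inner forms}

We assume (Z). Lemma \ref{lem:indep} holds in this setting with the same proof, since by (T2) the transfer factor depends on the $z$-pair in the same way as before. Fact \ref{fct:uniq} also holds with the same proof.

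\begin{lem} \label{lem:dcentral}
Let $T \subset Z(G)^A$ be a torus containing $Z$, and let $y \in Z^1_\rig(T)$ with $\nu_y$ taking values in $Z$. Then $\LLC_\rig(\mathbf{G},x)$ and $\LLC_\rig(\mathbf{G},xy)$ are equivalent.
\end{lem}
\begin{proof}
The torus $T$ is central in $\mathbf{G}$, so $\mathbf{G}_{xy}=\mathbf{G}_x$ and $A^{[xy]}=A^{[x]}$. The map $q$ of Lemma \ref{lem:central} is $A$-invariant and extends to a homomorphism $\hat{G/Z}\rtimes A \rw \hat{T/Z}$ trivial on $A$. As before, $\kappa=\chi_y\circ q$ is a character of $\pi_0(\mathbf{S}_\varphi^+)$, and tensoring with it is a bijection $\Irr(\varphi,x) \rw \Irr(\varphi,xy)$.

The terms in (T1) do not involve $y$. Since $1-\theta$ kills $T$, the inclusion of $T$ in $S$ is a map of complexes from $[T \rw 1]$ to $[S \rw S']$. Replacing $x_S$ by $x_Sy$ changes the first argument in (T2) by the class that $y$ defines through this map. The dual map sends the second argument to $q(\dot s)$. Hence $\Delta_{xy}=\kappa(\dot s)\Delta_x$, and we conclude as in Lemma \ref{lem:central}.
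\end{proof}

Now let $G \rw \tilde G$ be an $A$-equivariant enlargement, and suppose that $T(F) \rw C(F)$ is surjective for some torus $T \subset Z(\tilde G)^A$. Then $A$ acts trivially on $C$. Put $\tilde{\mathbf{G}}=\tilde G\rtimes A$. The projection to $C$ extends to a homomorphism $\tilde{\mathbf{G}}_x \rw C$ with kernel $\mathbf{G}_x$, and
\begin{equation} \label{eq:prod}
\tilde{\mathbf{G}}_x(F)=T(F)\cdot\mathbf{G}_x(F),
\end{equation}
with $T(F)$ central. In particular $A^{[x]}$ is the same for both groups.

The torus $\hat C$ is central in $\hat{\tilde G}\rtimes A$, and taking fixed points of a semi-simple automorphism is exact on Lie algebras. So $\hat{\tilde H}$ is again the preimage of $\hat H$. The constructions of \S\ref{sub:endo}, and the definition of compatibility with $\mc{S}$, therefore extend to all semi-simple $\dot t \in \mathbf{S}_{\tilde\varphi}^+$. We understand compatibility in this extended sense.

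\begin{lem} \label{lem:ddescent}
If such an enlargement is compatible with $\mc{S}$, then $\LLC_\rig(\tilde{\mathbf{G}},x)$ implies $\LLC_\rig(\mathbf{G},x)$.
\end{lem}
\begin{proof}
Let $X$ be the group of unitary characters of $C(F)$. By \eqref{eq:prod}, an irreducible tempered representation of $\tilde{\mathbf{G}}_x(F)$ amounts to one of $\mathbf{G}_x(F)$, together with a unitary extension to $T(F)$ of the character by which $T(F)\cap\mathbf{G}_x(F)$ acts. So restriction identifies the $X$-orbits in the tempered dual of $\tilde{\mathbf{G}}_x(F)$ with the tempered dual of $\mathbf{G}_x(F)$.

Let $t \in \hat{\tilde G}\rtimes A$ lift an element of $\mathbf{S}_\varphi$, and write $t\tilde\varphi t^{-1}=a\tilde\varphi$. As $A$ acts trivially on $\hat T$, projection to ${^LT}$ shows that $\omega_a$ is trivial on $T(F)$. So $a$ is a coboundary. It follows as in Lemma \ref{lem:adapted} that $\mathbf{S}_{\tilde\varphi}^+ \rw \mathbf{S}_\varphi^+$ is surjective with kernel $\hat C^\Gamma$ and identifies $\Irr(\varphi,x)$ with $\Irr(\tilde\varphi,x)$. Together with Fact \ref{fct:lift}, this identifies the $X$-orbits of classes of pairs $(\tilde\varphi,\tilde\rho)$ with the classes of pairs $(\varphi,\rho)$.

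The map $\tilde S \rw C$ factors through $\tilde S_\theta$, so related elements have the same image in $C(F)$. The proof of Lemma \ref{lem:twist} therefore shows that the correspondence for $\tilde{\mathbf{G}}_x$ is $X$-equivariant. It descends to a bijection for $\mathbf{G}_x$.

To obtain the character identities we must show that $\Xi^{\dot t}_{\tilde\varphi,x}$ restricts to $\Xi^{\dot s}_{\varphi,x}$. The sums over $\gamma$ have the same index set, as in Lemma \ref{lem:xires}, and so do the sums over $h$, by \eqref{eq:prod}. Use the same $g$ and the same auxiliary data for both groups. The terms in (T1) agree, since both parts of the virtual representation grow by $X^*(C)_\C$. For (T2), consider the inclusion of $[S \rw S']$ in $[\tilde S \rw \tilde S']$. The first argument for $\tilde G$ is represented by the same $x_S$ and $(\delta^*,\gamma_1)$, so it is the image of the one for $G$. The element $\dot t$ and all $L$-embeddings for $\tilde G$ reduce modulo $\hat C$ to those for $G$, so the second argument for $G$ is the image of the one for $\tilde G$. The two values of the pairing agree by functoriality.
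\end{proof}

\begin{thm} \label{thm:disc}
Let $F$ be $p$-adic, and assume $\LLC_\pure(\mathbf{G},x)$ for all $\mathbf{G}=G\rtimes A$ and all $x \in Z^1_\pure(G)$. Then $\LLC_\rig(\mathbf{G},x)$ holds whenever $\nu_x$ takes values in a torus $T \subset Z(G)^A$. If $\mc{S}$ satisfies (R), it holds for all $\mathbf{G}$ and $x$.
\end{thm}
\begin{proof}
The case $A=1$ of the hypothesis gives (Z). For the first assertion, form $G^\sharp$, $T^\sharp$, $y$ and $x^\sharp$ as in \S\ref{sub:sharp}, with $A$ acting trivially on $R$. Then $T^\sharp \subset Z(G^\sharp)^A$. The hypothesis for $(G^\sharp\rtimes A,x^\sharp)$ and Lemma \ref{lem:dcentral} give $\LLC_\rig(G^\sharp\rtimes A,x)$. The proof of Lemma \ref{lem:auto} uses only the enlargement $H \rw \tilde H$ and the map $R \rw Z(\tilde H)$ over $C$, so it applies to twisted endoscopic groups. Lemma \ref{lem:ddescent} now gives $\LLC_\rig(\mathbf{G},x)$.

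For the second assertion, \cite[Proposition 5.2]{Kal18} provides an embedding of $Z$ into a torus $T$ such that $C=T/Z$ is induced and $H^1(F,Z) \rw H^1(F,T)$ is bijective. Thus $T(F) \rw C(F)$ is surjective. Put $\tilde G=(G\times T)/Z$, with $A$ acting trivially on $T$. Then $\nu_x$ takes values in $T \subset Z(\tilde G)^A$, and $\LLC_\rig(\tilde{\mathbf{G}},x)$ holds by the first assertion. The torus $T$ maps to the center of each $\tilde H$, so $Z(\tilde H_1)(F)$ maps onto $C(F)$, as in Lemma \ref{lem:zemb}. By (R) the enlargement is compatible with $\mc{S}$, and Lemma \ref{lem:ddescent} completes the proof.
\end{proof}

\end{document}
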